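\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1}\ \emph{#2}\medskip}

\begin{document}

\title{Proof of Higgs-mode localization across the superfluid--Mott glass
transition in the self-consistent Gaussian theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work on two-dimensional disordered bosons indicates that the
amplitude (Higgs) mode is localized near the superfluid--Mott glass
transition, whereas the phase (Goldstone) mode delocalizes at zero energy.
We prove this within the inhomogeneous mean-field theory with Gaussian
fluctuations, for continuously distributed interactions. At strong disorder
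and in any dimension $d$, all Higgs modes are exponentially localized, down to
zero frequency and uniformly across the transition. At arbitrarily weak
disorder, the same holds near the transition in a fixed low-energy window,
and no soft Higgs peak can form. In contrast, for $d\ge2$ the Goldstone modes
of the superfluid below frequency $\omega$ spread over at least
$\omega^{-d+o(1)}$ sites. The main tool is a Wegner estimate for the
self-consistent problem that holds at every disorder strength.
\end{abstract}

\maketitle

A superfluid supports oscillations of both the phase and the magnitude of its
order parameter. Near a clean, particle-hole symmetric Mott transition, the
latter form a Higgs resonance whose frequency vanishes at criticality
\cite{PekkerVarma,PodolskySachdev}.

Quenched disorder changes this picture. Puschmann, Crewse, Hoyos, and Vojta
\cite{PCHV} found a broad, noncritical Higgs response for bosons on a diluted
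square lattice. By diagonalizing the Gaussian fluctuations about an
inhomogeneous mean-field state, they traced it to localization of the Higgs
modes at all energies. They also showed that the zero-energy Goldstone mode of
the superfluid is extended. Later studies broadened the simulations
\cite{CrewseVojta} and treated random interactions \cite{PGHV} and amorphous
lattices \cite{Vishnu}. The evidence for Higgs localization in these works is
numerical and two-dimensional.

Existing localization theorems do not settle the question. The classical ones
\cite{FS,vDK} and the recently announced result for the planar Anderson model
\cite{OpenAI} concern independent site energies. Here the potential contains
the order parameter, a nonlinear and nonlocal function of the disorder. The
closest rigorous results that we know treat Hartree-Fock fermions with weak
interactions, assuming a gap \cite{Ducatez} or a nonzero temperature
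\cite{MatosSchenker}. Our problem has no gap, and its nonlinearity can offset a
change of the bare disorder completely. That such correlations matter is shown
by the extended Goldstone mode itself \cite{GurarieChalker}.

In this Letter, we prove Higgs localization for the self-consistent theory of
Ref.~\cite{PCHV} with random interactions. The result holds in every dimension,
controls the dynamics as well as the eigenstates, and is uniform in the distance
from the transition. It covers all energies at strong disorder and the
low-energy window at any disorder. We deduce that the Higgs spectral function
is noncritical, and we extend Goldstone delocalization from the zero mode to
nonzero frequencies.

We first define the model, then state the results and explain the mechanism
behind them. Complete proofs are given in the Supplemental Material.

Consider the Bose-Hubbard Hamiltonian
\begin{equation}
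H=\frac12\sum_iU_i(n_i-\bar n)^2-\sum_{\langle ij\rangle}J_{ij}
(a_i^\dagger a_j+\mathrm{h.c.})
\end{equation}
at large integer filling $\bar n$, on a periodic hypercubic lattice of $N^d$
sites. Write $U_i=4\bar nJu_i$ and $J_{ij}=JA_{ij}$. The $u_i$ are independent,
with a common bounded density $\rho$ supported in $[a,b]$, where $a>0$ is the
lower edge of the support. The hopping is independent of them and has the form
$A_{ij}=e_ie_j\tilde A_{ij}$, with independent, identically distributed
(i.i.d.) $e_i\in\{0,1\}$ and i.i.d.\ $\tilde A_{ij}\in[0,1]$. We choose $J$ as
the upper edge of the hopping distribution and assume $\Prob(e_i=1)>0$. Site
dilution and bond disorder are thus allowed but not required. Uniform hopping
is denoted by $A=A^0$.

The mean-field state of Refs.~\cite{AltmanAuerbach,PCHV} has a local order
parameter $s_i=\sin\theta_i\ge0$. With $c_i=\cos\theta_i$, it minimizes
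\begin{equation}
\mathcal E=\sum_iu_i(1-c_i)-\sum_{\langle ij\rangle}A_{ij}s_is_j .
\label{energy}
\end{equation}
For $a\ge2d$ the minimizer is $s=0$. For $a<2d$ the order parameter is
macroscopic (Sec.~S1). The infinite-system transition of this theory therefore
lies at $a=2d$. It is set by rare regions, as for smeared transitions
\cite{Vojta03}.

The excitation frequencies are $\omega=2\bar nJ\sqrt\lambda$, where $\lambda$ is
an eigenvalue of $X=X_H$ (Higgs) or $X=X_G$ (Goldstone). With $g_i=u_i/c_i$, the
coupling matrices of Ref.~\cite{PCHV} can be written as
\begin{equation}
X=\sqrt m\,(\Gamma-A)\sqrt m,\qquad
(\Gamma_i,m_i)=\begin{cases}(g_i/c_i^2,\ g_ic_i^2)&\text{Higgs},\\
(g_i,\ g_i(1+c_i)^2/4)&\text{Goldstone},\end{cases}
\label{X}
\end{equation}
where $\Gamma$ and $m$ are diagonal. We refer to $\lambda$ as the energy.

To quantify localization, take an orthonormal eigenbasis $\psi_n$ of $X$ and let
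$Q_I(x,y)=\sum_{\lambda_n\in I}|\psi_n(x)\psi_n(y)|$. We call $X$
\emph{localized in $I$} if there is a constant $C$, independent of $N$, such
that
\begin{equation}
\Prob\big(Q_I(x,y)>e^{-|x-y|/C}\big)\le C\exp(-|x-y|^{1/8}/C)
\quad\text{for all }x,y .
\label{loc}
\end{equation}
Distances are measured in the maximum norm. The correlator $Q_I$ bounds the
propagator of the modes in $I$ at all times. Moreover, Eq.~(\ref{loc}) implies
that, with probability tending to one, every mode in $I$ is concentrated on
$O(\ln^{8d}N)$ sites. Its generalized dimension $\tau_2$, the quantity computed
in Ref.~\cite{PCHV}, thus tends to zero.

Our first result covers the entire Higgs spectrum.

\stmt{Theorem 1.}{Let $d\ge1$.
(a) Let $u_i$ be uniform on $[a,b]$, with $b\ge b_0(d)$ sufficiently large and
$1/b\le a\le b/2$. Then $X_H$ is localized in $[0,\infty)$ and $X_G$ is
localized in $[1/b,\infty)$. The constant in (\ref{loc}) depends only on $d$
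and $b$.
(b) Let the $A_{ij}$ be i.i.d.\ with any bounded density in $[1/2,1]$, and let
$u_i$ be uniform on $[(1-\beta)b,b]$ with any $0<\beta<1$. For sufficiently
small $b$, $X_H$ is localized in $[0,\infty)$.}

The range of $a$ in part (a) includes the insulator, the transition, and the
superfluid. Part (b) shows that, deep in the superfluid, arbitrarily weak
disorder leaves the Higgs band without a mobility edge, even for $d\ge3$.

We next allow any disorder strength near the transition. Fix a distribution of
$u_i^{\rm c}$ with lower edge $2d$ and put $u_i=(1-\delta)u_i^{\rm c}$, so that
$\delta>0$ is the superfluid side. At $\delta=0$, both matrices equal
$X_0=\sqrt{u^{\rm c}}(u^{\rm c}-A)\sqrt{u^{\rm c}}$, which involves no
self-consistency. Call $\lambda_0\ge0$ \emph{regular} if the following holds for
arbitrarily large $\ell$: with probability at least $1-\ell^{-6d}$, every $f$
solving $(X_0-\lambda_0)f=0$ for $|y|\le\ell$ obeys
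$|f(0)|\le e^{-2\ell^{3/4}}\max_{|y|\le\ell+1}|f(y)|$.

\stmt{Theorem 2.}{Let $I$ be a compact set of regular energies. There is
$\delta_0>0$ such that $X_H$ is localized in a neighborhood of $I$, uniformly
for $|\delta|\le\delta_0$. The same holds for $X_G$ if $0\notin I$.
The energy $0$ is always regular. Hence, for every $d$ and every disorder
strength, $X_H$ is localized in a window $[0,\lambda_*]$ that does not depend on
$\delta\in[-\delta_0,\delta_0]$. For $d=1$ and uniform hopping, all energies are
regular.}

In two dimensions, our method also reaches all energies at weak disorder,
conditionally on the planar Anderson model. Section~S6 does this for an ensemble
in which the hopping is correlated with the interactions.

We now turn to the response. Let $P_I$ be the spectral projection of $X_H$, and
define
\begin{equation}
\mathcal N(I)=\E P_I(0,0),\qquad
W_{\mathbf q}(I)=\sum_ye^{i\mathbf q\cdot y}\,
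\E\big[\sqrt{g_0g_y}\,P_I(0,y)\big].
\end{equation}
Up to a constant, $W_{\mathbf q}(I)$ is the integral of
$\omega\chi_H''(\mathbf q,\omega)$ over the frequencies corresponding to $I$,
where $\chi_H''$ is the Higgs spectral function of Refs.~\cite{PCHV,PGHV}. The
total weight is $\E g_0\ge a$. Put $D=8d+6$ and $\alpha=1/(4D)$.

\stmt{Theorem 3.}{(a) For every disorder strength and every interval $I$,
$\mathcal N(I)\le C|I|^\alpha$, where $C$ depends only on $d$ and on upper
bounds for $b$, $1/a$, and $\|\rho\|_\infty$.
(b) For all intervals $I$ within a set in which $X_H$ is localized,
\[
|W_{\mathbf q}(I)|\le C\sqrt{\mathcal N(I)},\qquad
|W_{\mathbf q}(I)-W_0(I)|\le C\mathbf q^2\sqrt{\mathcal N(I)} .
\]
(c) In the setting of Theorem 2, for small $\lambda+|\delta|$ and large $N$,
$\mathcal N([0,\lambda])\le\exp[-(\lambda+|\delta|)^{-d/2}/C]$.
The constants in (b) and (c) are uniform across the transition whenever
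(\ref{loc}) is.}

In the clean theory, all the weight at $\mathbf q=0$ sits in a $\delta$ peak
that moves to zero frequency at the transition. Theorem 3 excludes both features
in the localized regime. No peak sharpens as $\delta\to0$, and at criticality
the weight below frequency $\omega$ is at most $C\exp(-\omega^{-d}/C)$, smaller
than any power of $\omega$.

The Goldstone branch behaves in the opposite way.

\stmt{Theorem 4.}{Let $d\ge2$, $A=A^0$, and $a<2d$. For $X_G$ and
$I=(0,\lambda]$ with $\lambda\to0$,
\[
\limsup_{N\to\infty}\E Q_I(0,0)\le\lambda^{d/2-o(1)},\qquad
\liminf_{N\to\infty}\sum_y\E Q_I(0,y)\ge1/C .
\]
In particular, $X_G$ is not localized in $(0,\lambda]$ for any $\lambda>0$.}

The ratio of these two quantities measures the number of sites that the modes
cover, which is thus at least $\omega^{-d+o(1)}$. This is the expected acoustic
behavior \cite{GurarieChalker}. Related bounds for uniformly elliptic media are
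due to Duerinckx and Gloria \cite{DG}; here the effective conductances $s_is_j$
have no positive lower bound.

The proofs of localization rest on three steps. First, we use the $s_i$ rather
than the $u_i$ as integration variables, which makes $X$ a local function of
them. The potential does not depend monotonically on $s_i$, but an estimate at
imaginary $s_i$ shows that resonances are still unlikely. This works for both
branches, with a bound that deteriorates as $\lambda\to0$. Second, we show that
a nearly zero Higgs eigenvalue forces a nearly zero eigenvalue of the bare matrix
$u-A$, which is improbable. This step has no Goldstone analog, and it is what
separates the two branches. Third, both estimates hold for many regions at once.
This allows a multiscale analysis without any information on the correlations of
the order parameter.

These results have limits. They concern the Gaussian theory, and mode coupling
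can change the response \cite{Vishnu}. They require some continuous disorder in
$U_i$, so the purely diluted model of Ref.~\cite{PCHV} is not covered. The
thresholds $b_0$, $\delta_0$, and $\lambda_*$ are not estimated numerically.
Finally, for weak disorder, uniform hopping, and $d=2$, we prove localization
only at low energies. Theorem 2 reduces the remaining energies to a question
about the i.i.d.\ potential $u^{\rm c}-\lambda/u^{\rm c}$.

In conclusion, Higgs localization and the noncritical Higgs response are
provable consequences of the self-consistent Gaussian theory, and they are not
special to two dimensions. Whether they persist in the fully interacting model
remains open.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplemental material}\end{center}

Sections S1 to S4 establish a general localization criterion. Sections S5 to S8
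derive the results of the main text.

Let $K$ be any number with $K\ge2+b+1/a+\|\rho\|_\infty$. The constant $C$ may
change from line to line. In Secs.~S2 to S4 it depends only on $d$; elsewhere it
may also depend on the disorder distribution. We write $B_r(x)$ for the cube
$|y-x|\le r$ and $M_B$ for the restriction of a matrix $M$ to $B$. The matrix
$X_B$ always contains the order parameter of the \emph{full} system.

\section*{S1. Properties of the mean-field ground state}

Add a field term $-\varepsilon\sum_is_i$ to (\ref{energy}), with
$0\le\varepsilon\le1$. The energy is strictly convex in the variables $s_i^2$.
Its minimizer is therefore unique and continuous in $\varepsilon$. For
$\varepsilon>0$, the derivative in $s_i$ is negative at $0$ and diverges at $1$.
The minimizer is then the unique solution in $(0,1)^{N^d}$ of
\begin{equation}
g_is_i=h_i,\qquad h_i=\varepsilon+\sum_jA_{ij}s_j .
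\label{MF}
\end{equation}
It follows that $g_i^2=u_i^2+h_i^2$ and $h_i\le d_1:=2d+1$. Consequently
$K^{-C}\le m_i\le K^C$ and $\|X\|\le K^C$. Equation~(\ref{MF}) also gives, for
real $\chi$,
\begin{equation}
\langle s\chi,(g-A)s\chi\rangle=\sum_{\langle ij\rangle}A_{ij}s_is_j
(\chi_i-\chi_j)^2+\varepsilon\sum_is_i\chi_i^2 .
\label{gs}
\end{equation}
Thus $g-A>0$ for $\varepsilon>0$. By continuity, (\ref{MF}) and $g-A\ge0$ hold
at $\varepsilon=0$.

Now let $\varepsilon=0$. If $s\ne0$, then $g_i\le2d$ at a site of maximal $s_i$.
Therefore
\begin{equation}
c_i\ge\min(1,a/2d)\quad\text{for all }i ,
\label{small}
\end{equation}
and $s=0$ for $a\ge2d$. For $a<2d$, a fixed large cube has positive probability
of having all $u_i$ close to $a$ and all $A_{ij}$ close to $1$. The restriction
of $u-A$ to it then has an eigenvalue below $-1/C$. Call such a cube a
\emph{seed}. Since $g-A\ge0$ and $g_i-u_i\le g_is_i^2$, every seed contains a
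site with $s_i\ge1/C$. Seeds have a positive density, so the order parameter is
macroscopic.

\section*{S2. Averaging over the order parameter}

In this section and the next, $A$ is fixed. We use only that the $u_i$ are
independent, with densities bounded by $K$ and supported in $[a,b]$.

For $\varepsilon>0$, the relation $u_i=h_ic_i/s_i$ is a bijection from
$s\in(0,1)^{N^d}$ to $u\in(0,\infty)^{N^d}$. Differentiation gives
$\partial u_i/\partial s_j=-(c_i/s_i)(\Gamma^H-A)_{ij}$, where
$\Gamma^H_i=g_i/c_i^2$. Hence
\begin{equation}
\prod_idu_i=\det(\Gamma^H-A)\prod_i\frac{c_i}{s_i}\,ds_i .
\label{jac}
\end{equation}
The determinant is positive because $\Gamma^H\ge g$. A similar change of
variables is familiar from Ref.~\cite{ParisiSourlas}. In the new variables,
$X_B$ depends only on the $s_i$ in $B$ and adjacent to it.

\stmt{Lemma 1.}{Let $0<\varepsilon\le1$ and $\eta,t,\lambda_1>0$. Let
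$B_1,\dots,B_n$ have mutual distances at least $3$, and let $x_k\in B_k$. Let
$z=\lambda-i\eta$, where $\lambda$ may depend on all $s_i$ except
$s_{x_1},\dots,s_{x_n}$. For both branches,
\[
\Prob\big(\lambda\ge\lambda_1\text{ and }
|(X_{B_k}-z)^{-1}(x_k,x_k)|\ge1/t\text{ for all }k\big)
\le\big[K^C(t/\lambda_1)^{1/D}\big]^n .
\]}

The proof replaces spectral averaging by a polynomial estimate. This strategy is
known for non-monotone potentials \cite{Bourgain,Krueger,ESS}; the new input is
step (ii) below. Let $P$ be a polynomial of degree at most $D$. Let $S$ be a
subset, of length $|S|>0$, of a line segment in the disk $|w|\le R$. Lagrange
interpolation at $D+1$ points of $S$, spaced at least $|S|/2D$ apart, gives the
Remez-type inequality
\begin{equation}
\max_{|w|\le R}|P|\le(CR/|S|)^D\sup_S|P| .
\label{remez}
\end{equation}

\emph{Proof.} (i) \emph{One variable.} Take $x=x_k$ and $B=B_k$. Vary
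$\sigma=s_x$ with all other $s_i$ fixed, and assume $\lambda\ge\lambda_1$. Then
$h=h_x$ is constant. Only $g_x$ and the $g_y$ at neighbors $y$ of $x$ change:
\begin{equation}
g_x=h/\sigma,\qquad g_y=(h_y'+A_{xy}\sigma)/s_y ,
\end{equation}
with constants $h_y'>0$. Put $V_i=\Gamma_i-z/m_i$. The Schur complement formula
gives
\begin{equation}
(X_B-z)^{-1}(x,x)=\frac1{m_xF},\qquad F=V_x-\Sigma,\qquad
\Sigma=v^T\big[(V-A)_{B\setminus x}\big]^{-1}v ,
\end{equation}
where $v_y=A_{xy}$.

We use the parameter $w=\tan(\theta_x/2)$, so that $\sigma=2w/(1+w^2)$ and
$c_x=(1-w^2)/(1+w^2)$. Then $V_x$ is rational in $w$ of degree at most $6$, and
each of the $2d$ neighboring $V_y$ has degree at most $4$. Now
$F=\det(V-A)_B/\det(V-A)_{B\setminus x}$, and determinants are affine in each
diagonal entry. Hence $F=P_1/P_2$, with polynomials of degree at most $D$.

(ii) \emph{Imaginary order parameter.} Continue to $\sigma=i\tau$ with
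$h/2d_1\le\tau\le h/d_1$. Then $c_x^2=1+\tau^2\le2$. The corresponding $w$ fill
a segment $\mathcal J'$ of the imaginary axis, with $|w|\le h$ and
$|\mathcal J'|\ge h/C$.

At a site $y\ne x$ with $A_{xy}=0$, we have $\im V_y=\eta/m_y>0$. If $A_{xy}>0$,
then $g_y$ lies in the first quadrant, so $\im(-z/g_y)\ge0$. This yields
$\im V_y\ge A_{xy}\tau/(s_yc_y^2)$ for the Higgs branch and
$\im V_y\ge A_{xy}\tau/s_y$ for the Goldstone branch.

For $\phi=[(V-A)_{B\setminus x}]^{-1}v$, we have
$\sum_y(\im V_y)|\phi_y|^2\le|\Sigma|$. The Cauchy-Schwarz inequality applied to
$\Sigma=v^T\phi$ then gives $|\Sigma|\le\sum_yA_{xy}^2/\im V_y$.

For the Higgs branch,
$h-\sum_yA_{xy}s_yc_y^2=\varepsilon+\sum_yA_{xy}s_y^3\ge h^3/d_1^2$ by convexity.
Therefore
\begin{equation}
|\Sigma|\le\frac h\tau-\frac{h^3}{d_1^2\tau}\le\frac h\tau-h\tau,\qquad
|V_x|=\frac{|h/\tau+z\tau/h|}{1+\tau^2}\ge\frac h\tau-h\tau+\frac{\lambda\tau}{2h}.
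\end{equation}
For the Goldstone branch,
\begin{equation}
|\Sigma|\le\frac h\tau,\qquad
|V_x|=\Big|\frac h\tau+\frac{4z\tau}{h(1+c_x)^2}\Big|
\ge\frac h\tau+\frac{\lambda\tau}{2h}.
\end{equation}
In both cases, whatever the rest of the system looks like,
\begin{equation}
|F|\ge\lambda_1/4d_1\quad\text{on }\mathcal J' .
\label{nondeg}
\end{equation}

(iii) \emph{Real order parameter.} Let $\mathcal J$ be the interval of real $w$
on which $a\le u_x\le2b$. Since $w=h/(u_x+\sqrt{u_x^2+h^2})$, we have
$K^{-C}h\le w\le K^Ch$ on $\mathcal J$, and $|\mathcal J|\ge K^{-C}h$. Let $S$ be
the subset of $\mathcal J$ on which $|F|\le t'$. Apply (\ref{remez}) in a disk of
radius $K^Ch$ that contains $\mathcal J$ and $\mathcal J'$. Together with
(\ref{nondeg}), it gives
\[
\sup_S|P_1|\le t'\sup_S|P_2|\le K^Ct'\sup_{\mathcal J'}|P_2|
\le\frac{K^Ct'}{\lambda_1}\sup_{\mathcal J'}|P_1|
\le\frac{K^Ct'}{\lambda_1}\Big(\frac h{|S|}\Big)^D\sup_S|P_1| .
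\]
Hence $|S|\le K^C(t'/\lambda_1)^{1/D}|\mathcal J|$.

Along this line, the measure (\ref{jac}) is proportional to $j(w)\,dw$, where
\[
j(w)=\frac{(1-w^2)^2}{w(1+w^2)^2}\det(\Gamma^H-A)
=\frac{P_3(w)}{w^2(1+w^2)^{2d+2}} .
\]
Here $P_3$ is a polynomial of degree at most $4d+6$, positive on $(0,1)$. This
follows from $\Gamma_x^H=h(1+w^2)^3/[2w(1-w^2)^2]$ and the fact that the
neighboring $\Gamma^H_y$ are affine in $\sigma$. Apply (\ref{remez}) to the
subset of $\mathcal J$ on which $P_3$ is at most twice its mean. This shows that
$\max_{\mathcal J}j$ is at most $K^C$ times the mean of $j$. Thus
\begin{equation}
\int_Sj\,dw\le K^C(t'/\lambda_1)^{1/D}\int_{\mathcal J}j\,dw .
\label{fiber}
\end{equation}

(iv) \emph{Several variables.} Since $m_x\ge K^{-C}$, the event of the lemma is
contained in $E_1\cap\dots\cap E_n$, where
$E_k=\{\lambda\ge\lambda_1,\ |F_k|\le t'\}$ and $t'=K^Ct$. Put $\kappa=2b/a$.
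Define $\Prob_k$ from $\Prob_0=\Prob$ by making $u_y$ uniform on
$[a/\kappa,\kappa b]$ at the sites $x_1,\dots,x_k$ and their neighbors.

Consider a line of varying $s_{x_k}$ that meets the support of $\Prob_{k-1}$.
The intersection lies in $\mathcal J$. On $\mathcal J$, the variable $\sigma$
changes by at most a factor $\kappa$, and so does each neighboring
$u_y=c_yg_y$. All $2d+1$ varying $u_y$ therefore stay in $[a/\kappa,\kappa b]$
throughout $\mathcal J$. On this range, their original densities are at most
$K^C$ times the uniform ones. The other $u_i$ and the events
$E_{k+1},\dots,E_n$ are constant along the line. Fubini's theorem and
(\ref{fiber}) give
\[
\Prob_{k-1}(E_k\cap\dots\cap E_n)\le
K^C(t/\lambda_1)^{1/D}\,\Prob_k(E_{k+1}\cap\dots\cap E_n).
\]
Iteration proves the lemma. \hfill$\square$

\section*{S3. Wegner estimate down to zero energy}

We use Wegner's bound \cite{Wegner,Kirsch}: for independent diagonal entries with
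densities at most $K$ and fixed hopping, the expected number of eigenvalues in an
interval $I$ is at most $CK|I|$ per site.

\stmt{Lemma 2.}{For every $B$, the number of eigenvalues of $(X_H)_B$ in
$[0,\lambda]$ is at most the number of eigenvalues of $(u-A)_B$ in
$[-K^C\sqrt\lambda,K^C\sqrt\lambda]$. Its expectation is thus at most
$K^C|B|\sqrt\lambda$.}

\emph{Proof.} Let $\psi$ lie in the spectral subspace of $(X_H)_B$ for
$[0,\lambda]$, and put $\phi=\sqrt m\,\psi$. We have
$\Gamma_i^H-g_i=g_is_i^2/c_i^2\ge g_i-u_i\ge0$. Hence
\[
\langle\phi,(g-A)_B\phi\rangle+\langle\phi,(g-u)\phi\rangle
\le\langle\psi,(X_H)_B\psi\rangle\le K^C\lambda\|\phi\|^2 .
\]
Both matrices on the left are nonnegative, with norms at most $K^C$. For $M\ge0$,
$\|M\phi\|^2\le\|M\|\langle\phi,M\phi\rangle$. Since $u-A=(g-A)-(g-u)$, we obtain
$\|(u-A)_B\phi\|\le K^C\sqrt\lambda\,\|\phi\|$ on a subspace of the same
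dimension. The min-max principle for $[(u-A)_B]^2$ completes the proof.
\hfill$\square$

\stmt{Proposition 1.}{Let $\varepsilon=0$. Let $I\subset[0,\infty)$ for the Higgs
branch and $I\subset[1/K,\infty)$ for the Goldstone branch. For $k\ge2$ cubes of
at most $\Omega$ sites each, with mutual distances at least $3$,
\begin{equation}
\Prob\big(\exists\lambda\in I:\ \dist(\lambda,\spec X_{B_j})<\eta
\text{ for all }j\big)\le(K^C\Omega^2\eta^\alpha)^k .
\label{W}
\end{equation}}

\emph{Proof.} The condition is open in the matrix elements. By Fatou's lemma, it
suffices to treat $\varepsilon>0$. We may assume $\eta^{1/4}\le1/K$, since
otherwise the right side exceeds $1$.

Suppose first that $\lambda\ge\eta^{1/4}$. One of the at most $\Omega$
eigenvalues $\mu$ of $X_{B_1}$ then obeys $\mu\ge\eta^{1/4}/2$ and lies within
$2\eta$ of the spectrum of every other $X_{B_j}$. Thus
$|\im\operatorname{Tr}(X_{B_j}-\mu+i\eta)^{-1}|\ge1/5\eta$, and some diagonal
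entry has modulus at least $1/(5\Omega\eta)$. The eigenvalue $\mu$ does not depend
on the $s_i$ in $B_2,\dots,B_k$. Lemma 1 and a union bound over $\mu$ and the
sites give a probability of at most
$\Omega^k[K^C\Omega\,\eta^{3/(4D)}]^{k-1}\le(K^C\Omega^2\eta^\alpha)^k$.

The case $\lambda<\eta^{1/4}$ arises only for the Higgs branch. By Lemma 2, each
$(u-A)_{B_j}$ then has an eigenvalue of modulus at most $K^C\eta^{1/8}$. These
events are independent, so their joint probability is at most
$(K^C\Omega\eta^{1/8})^k$. \hfill$\square$

\section*{S4. Multiscale analysis without independence}

From now on $\varepsilon=0$, unless stated otherwise. We adapt the multiscale
method \cite{FS,vDK}, using a radial iteration as in Ref.~\cite{Chulaevsky}.
Independence is replaced by bounds on arbitrarily many cubes at once, a device
known from dependent percolation \cite{Sznitman}.

Call a site $x$ \emph{$(L,\gamma)$-good at $\lambda$} if every $f$ with
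$(X-\lambda)f=0$ on $B_L(x)$ obeys
\begin{equation}
|f(x)|\le e^{-\gamma L}\max_{B_{L+1}(x)}|f| ,
\label{good}
\end{equation}
and \emph{bad} otherwise. Call sites \emph{$L$-separated} if their mutual
distances are at least $3L$. Let $\mathsf H(L,\gamma,p)$ be the statement that,
for all $n\ge2$ and all $L$-separated $x_1,\dots,x_n$,
\[
\Prob\big(\exists\lambda\in I:\ \text{all $x_k$ are $(L,\gamma)$-bad at
$\lambda$}\big)\le p^n .
\]

\stmt{Proposition 2.}{Assume (\ref{W}) and $\|X\|\le K^C$. There is
$C_0=C_0(d,\alpha)$ with the following property. If
$\mathsf H(\ell_0,\ell_0^{-1/4},\ell_0^{-5d})$ holds for one
$\ell_0\ge(C_0\ln K)^2$, then $X$ is localized in $I$. The constant in
(\ref{loc}) depends only on $d$, $\alpha$, and $\ell_0$.}

\emph{Proof.} Let $\ell\ge\ell_0$, $\ell^2\le L\le\ell^4$, and $0<\gamma\le1$. We
show that
\begin{equation}
\mathsf H(\ell,\gamma,\ell^{-5d})\ \Longrightarrow\
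\mathsf H\big(L,\ \gamma-11\ell^{-1/2},\ e^{-\alpha\sqrt\ell/4}\big).
\label{step}
\end{equation}
Put $\eta=e^{-\sqrt\ell}$ and $\nu=\lceil\sqrt\ell\,\rceil$. For given $x$ and
$\lambda$, consider two conditions:
\begin{enumerate}
\item[(A)] $\dist(\lambda,\spec X_{B_r(x)})\ge\eta$ for all $0\le r\le L$.
\item[(B)] $B_{L-\ell}(x)$ does not contain $\nu$ sites that are
$\ell$-separated and $(\ell,\gamma)$-bad.
\end{enumerate}

We claim that they make $x$ an $(L,\gamma-11\ell^{-1/2})$-good site. Let $f$ be a
solution on $B_L(x)$, and put $M(r)=\max_{B_r(x)}|f|$. By (A), for $r\le L$,
\[
M(r)\le K^C(3L)^d\eta^{-1}\max_{|y-x|=r+1}|f(y)|
\le e^{2\sqrt\ell}\max_{|y-x|=r+1}|f(y)| .
\]
If $r+1\le L-\ell$ and all sites at distance $r+1$ are good, it follows that
\[
M(r)\le e^{2\sqrt\ell-\gamma\ell}M(r+\ell+2).
\]
Otherwise we use $M(r)\le M(r+1)$. By (B), all bad sites in $B_{L-\ell}(x)$ lie at
distance less than $3\ell$ from one of at most $\sqrt\ell$ sites. They therefore
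occupy at most $6\ell^{3/2}$ radii.

Start at $r=0$ and continue until $r\ge L-\ell$. The number $n_1$ of long steps
obeys $n_1\le L/\ell$ and $n_1(\ell+2)+6\ell^{3/2}\ge L-\ell$. Hence
$n_1\ell\ge L(1-9\ell^{-1/2})$, and
$|f(x)|\le\exp[-(\gamma-11\ell^{-1/2})L]\,M(L+1)$. This proves the claim.

Now let $n\ge2$ sites be $L$-separated and bad at the same $\lambda$. Each of them
violates (A) or (B). Thus either at least $\max(2,n/2)$ of them violate (A), or
at least $n/2$ violate (B). There are at most $2^n$ choices of the subset.

In the first case, sum (\ref{W}) over the radii. Each member of the subset
contributes a factor
$(L+1)K^C(3L)^{2d}e^{-\alpha\sqrt\ell}\le e^{-2\alpha\sqrt\ell/3}$.

In the second case, each member supplies $\nu$ bad sites, and all these sites are
$\ell$-separated. Sum the hypothesis over their positions. Each site contributes a
factor $(3L)^d\ell^{-5d}\le e^{-2}$.

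The total probability is thus at most
$2^n(e^{-\alpha\sqrt\ell\,n/3}+e^{-\nu n})\le e^{-\alpha\sqrt\ell\,n/4}$, which
proves (\ref{step}). The numerical inequalities used here hold once $C_0$ is
large.

Since $e^{-\alpha\sqrt\ell/4}\le\ell^{-10d}$, we can iterate along
$\ell_{k+1}=\ell_k^2$. The total loss in $\gamma$ is at most
$22\ell_0^{-1/2}\le\gamma_*:=\ell_0^{-1/4}/2$. Every $L\ge\ell_0^2$ lies in some
$[\ell_k^2,\ell_k^4]$. Therefore
$\mathsf H(L,\gamma_*,e^{-\alpha L^{1/8}/4})$ holds for all such $L$.

Finally, take $L=\lfloor|x-y|/3\rfloor\ge\ell_0^2$. Outside an event of
probability $e^{-\alpha L^{1/8}/2}$, one of $x$ and $y$ is good at each eigenvalue
in $I$. Insert (\ref{good}) into $Q_I$, bound the maximum by a sum, and use
$\sum_n|\psi_n(x')\psi_n(y')|\le1$. This gives
$Q_I(x,y)\le2(2L+3)^de^{-\gamma_*L}$, and (\ref{loc}) follows. \hfill$\square$

\section*{S5. Initial length scale}

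\emph{Proof of Theorem 1.} In both cases we will write $X=Y+Z$. Here $Y$ is
diagonal, with $Y_y$ determined by the disorder at $y$ and on its bonds, and
$\sum_{y'}|Z_{yy'}|\le\kappa$ for a deterministic $\kappa$. Let $p_0$ be an upper
bound on the probability that $Y_y$ falls in any given interval of length
$12\kappa$.

If $|Y_y-\lambda|\ge3\kappa$ throughout $B_\ell(x)$, then a solution obeys
$|f(y)|\le\frac13\max_{B_1(y)}|f|$ there, so $x$ is $(\ell,1)$-good. Hence, if $n$
separated sites are bad at the same $\lambda$, their cubes contain sites $y_k$
with $|Y_{y_k}-Y_{y_1}|<6\kappa$. These $Y_{y_k}$ are independent. The probability
is at most $(3\ell)^{dn}p_0^{n-1}\le[(3\ell)^d\sqrt{p_0}]^n$.

Choose $\ell_0=\lfloor p_0^{-1/(14d)}\rfloor$. For small $p_0$, this gives
$\mathsf H(\ell_0,1,\ell_0^{-5d})$. Proposition 2 then applies, provided
$K\le p_0^{-C}$ for a fixed $C$.

(a) The diagonal entries are $g_i^2$ for $X_H$ and $(g_i+u_i)^2/4$ for $X_G$. Both
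lie in $[u_i^2,u_i^2+4d^2]$. Also $m_i\le g_i\le b+2d$. We can thus take $Y=u^2$,
$\kappa=Cb$, $p_0=Cb^{-1/2}$, and $K=Cb$, with $C$ depending only on $d$.

(b) For $\varepsilon>0$, Eq.~(\ref{MF}) gives $g_i\ge\sum_jA_{ij}\ge1$ at a site
of minimal $s_i$. Hence $c_i\le b$ and $s_i\ge1-b^2$ everywhere, and this persists
at $\varepsilon=0$. Then $m_i=u_ic_i\le b^2$ and
$g_i^2=(\sum_jA_{ij})^2+O(b^2)$. We can take $Y_i=(\sum_jA_{ij})^2$, which has a
bounded density, together with $\kappa=Cb^2$, $p_0=Cb^2$, and $K=C/b$.
\hfill$\square$

\medskip
\emph{Proof of Theorem 2.} Choose one $K$ for all $|\delta|\le1/2$, enlarged in
the Goldstone case so that $\min I\ge2/K$. Let $\lambda_0$ be regular, and take
$\ell\ge(C_0\ln K)^2$ as in the definition.

The matrix $(X_0-\lambda_0)_{B_\ell(x)}$ is almost surely invertible. When it is,
solutions depend continuously on their boundary values and on the matrix
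elements. So does the best constant in (\ref{good}). There is therefore a
$\vartheta>0$ with the following property. With probability at least
$1-2\ell^{-6d}$, the site $x$ is $(\ell,\ell^{-1/4})$-good for every
nearest-neighbor matrix whose entries differ from those of $X_0-\lambda_0$ by less
than $\vartheta$. This event depends only on the disorder in $B_{\ell+1}(x)$.

By (\ref{small}), the entries of $X-X_0$ are at most $C|\delta|$. Thus
$\mathsf H(\ell,\ell^{-1/4},\ell^{-5d})$ holds in a neighborhood of $\lambda_0$,
for all small $|\delta|$. Proposition 2 and a finite cover of $I$ prove the first
two assertions.

That $0$ is regular follows from a standard Lifshitz argument \cite{Kirsch}. We
have $u_i\ge a+1/2K$ with probability at least $1/2$. Call a box with sides between
$R$ and $2R$ \emph{heavy} if this holds at a quarter of its sites or more. By
Hoeffding's inequality, a box fails to be heavy with probability at most
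$e^{-R^d/8}$. On a heavy box, the Poincar\'e inequality gives
\[
\sum_i|f_i|^2\le CR^2\Big[\sum_{\langle ij\rangle}(|f_i|-|f_j|)^2
+\sum_i(u_i-a)|f_i|^2\Big].
\]
Since $0\le A_{ij}\le1$, any partition of the support of $f$ into such boxes
yields
\begin{equation}
\langle f,(u-A)f\rangle\ge(a-2d)\|f\|^2
+\frac1{CR^2}\sum_{i\in\text{heavy boxes}}|f_i|^2 .
\label{lif}
\end{equation}

Take $a=2d$ and $R=\lfloor\ell^{1/10}\rfloor$. With probability at least
$1-C\ell^de^{-R^d/8}$, the matrix $M=(u^{\rm c}-A)_{B_\ell(x)}$ obeys
$M\ge\ell^{-1/5}/C$. Expand $M^{-1}$ in powers of $1-M/\|M\|$. For $|y-x|=\ell$,
the first $\ell$ terms vanish, so
$|M^{-1}(x,y)|\le C\ell^{1/5}\exp(-\ell^{4/5}/C)$. Hence $0$ is regular.

For the last assertion, let $G_T=(X_{0,T}-\lambda_0)^{-1}$, where $T$ is a cube or
a torus containing $B_{\ell+1}(x)$. Suppose that, for some $0<p<1$ and arbitrarily
large $\ell$,
\begin{equation}
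\E|G_T(x,y)|^p\le Ce^{-|x-y|/C}.
\label{FM}
\end{equation}
Cut off a solution $f$ outside $B_\ell(x)$. Applying $X_{0,T}-\lambda_0$ leaves a
vector supported at distances $\ell$ and $\ell+1$ from $x$. Therefore
$|f(x)|\le C\sum_{|y-x|\ge\ell}|G_T(x,y)|\max_{B_{\ell+1}(x)}|f|$, and
$\lambda_0$ is regular by Markov's inequality.

For $d=1$ and $A=A^0$, we have
$X_0-\lambda_0=\sqrt{u^{\rm c}}(u^{\rm c}-\lambda_0/u^{\rm c}-A^0)\sqrt{u^{\rm c}}$.
The potential is i.i.d.\ with a bounded, compactly supported density. For such
chains, (\ref{FM}) is known on all finite intervals, at every energy and disorder
strength \cite{HSS}. \hfill$\square$

\section*{S6. Weak disorder in two dimensions: a conditional result}

This section, and no other, uses the following hypothesis.

\medskip\noindent
(P) Let $V_i$ be i.i.d.\ and uniform on $[-v_0,v_0]$, with any $v_0>0$, and let
$|E|<4+v_0$. There are $0<p<1$ and $C$ such that
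$\E|(A^0+V-E)^{-1}(x,y)|^p\le Ce^{-|x-y|/C}$ on all sufficiently large
two-dimensional tori of side $3^k$.
\medskip

An estimate of this type is announced in the preprint \cite{OpenAI} (Theorem 10.1
there, as described in Ref.~\cite{LaiYang}). We have not verified it and treat it
as an assumption.

Let $d=2$. Take independent $v_i$ uniform on $[16,16+\Delta]$ and $\xi_i$ uniform
on $[0,1]$, and set
\begin{equation}
A_{ij}=4(v_iv_j)^{-1/4},\qquad u_i=(1-\delta)(\sqrt{v_i}+\zeta\xi_i).
\end{equation}
The transition is at $\delta=0$. The ensemble is chosen so that $X$ reduces to the
uniform Anderson model $X_0=v-4A^0$ at $\zeta=\delta=0$.

\stmt{Corollary.}{Assume (P). For every $\Delta>0$, however small, and every
sufficiently small $\zeta>0$, $X_H$ is localized in $[0,\infty)$, uniformly for
$|\delta|\le\zeta$.}

\emph{Proof.} By (\ref{small}), the entries of $X_H-X_0$ are at most $C\zeta$. We
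first show that (\ref{W}) holds with constants independent of $\zeta$.
Conditionally on $v$, Proposition 1 applies with $K=C/\zeta$. It gives the bound
$(\zeta^{-C_1}\Omega^2\eta^\alpha)^k$ for some $C_1\ge1$.

On the other hand, cubes that are resonant within $\eta$ for $X_H$ are resonant
within $\eta+C\zeta$ for $X_0$. Condition on the first cube and apply Wegner's
bound to the others. This gives $[C\Omega(\eta+\zeta)^{1/2}]^k$.

Use the first bound if $\zeta\ge\eta^{\alpha/(2C_1)}$ and the second otherwise.
Then (\ref{W}) holds with exponent $\alpha/(4C_1)$ and a $\zeta$-independent $K$.

Up to a shift, $-X_0/4$ is the operator in (P). By (\ref{FM}), all
$\lambda_0\in(0,32+\Delta)$ are regular. The Lifshitz argument covers
$\lambda_0=0$. After a staggered sign change, it also covers
$\lambda_0\ge32+\Delta$. The proof of Theorem 2 now applies to $I=[0,33+\Delta]$,
which contains the spectrum for small $\zeta$. \hfill$\square$

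\section*{S7. Bounds on the Higgs spectral function}

\emph{Proof of Theorem 3.} (a) Let $I=(\lambda-\eta,\lambda+\eta)$ with $\eta<1$.
Since $I$ is open, it again suffices to treat $\varepsilon>0$. We have
$P_I(0,0)\le\min\{1,\,2\eta|(X_H-\lambda+i\eta)^{-1}(0,0)|\}$. For
$\lambda\ge\eta^{1/4}$, apply Lemma 1 with $n=1$, $t=\sqrt\eta$, and $B_1$ the
whole lattice. This gives $\mathcal N(I)\le2\sqrt\eta+K^C\eta^\alpha$. For
$\lambda<\eta^{1/4}$, Lemma 2 and translation invariance give
$\mathcal N(I)\le K^C\eta^{1/8}$.

(b) The Cauchy-Schwarz inequality gives $\E Q_I(0,y)\le\mathcal N(I)$. Its
geometric mean with the bound from (\ref{loc}) is
\begin{equation}
\E Q_I(0,y)\le C\sqrt{\mathcal N(I)}\,\exp(-|y|^{1/8}/C).
\label{mean}
\end{equation}
Since $|P_I|\le Q_I$ and $g$ is bounded, summing over $y$ gives the first
inequality. The average in $W_{\mathbf q}$ is even in $y$, because $P_I$ is
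symmetric and the ensemble is translation invariant. The second inequality thus
follows from $1-\cos(\mathbf q\cdot y)\le C\mathbf q^2|y|^2$.

(c) As $\Gamma^H\ge u$, the number of eigenvalues of $X_H$ in $[0,\lambda]$ is at
most the number of eigenvalues of $u-A$ up to $C\lambda$. Apply (\ref{lif}) with
$a-2d=-2d\delta$ and $R$ a small multiple of $(\lambda+|\delta|)^{-1/2}$. By the
min-max principle, this number is at most the number of sites in boxes that are
not heavy. Hence $\mathcal N([0,\lambda])\le e^{-R^d/8}$. \hfill$\square$

\section*{S8. Spreading of the low-energy Goldstone modes}

\emph{Proof of Theorem 4.} Let $\psi_i=s_i/\sqrt{m_i}\le C$ be the zero mode found
in Ref.~\cite{PCHV}. By (\ref{gs}),
\begin{equation}
\langle\psi\chi,X_G\psi\chi\rangle=\sum_{\langle ij\rangle}s_is_j(\chi_i-\chi_j)^2 .
\label{form}
\end{equation}
Equation (\ref{MF}) gives $s_i\ge s_j/(b+2d)$ for neighboring sites. Thus
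$s_i\ge e^{-C(1+r)}$ if there is a seed within distance $r$ of $i$. For large $r$,
the probability of finding none is at most $\exp(-r^d/C)$.

Partition the lattice into boxes with sides between $R$ and $2R$. With probability
at least $1-R^{-d}$, a given box has
$\min s\ge\exp[-C(\ln R)^{1/d}]=R^{-o(1)}$; here we use $d\ge2$. Drop the bonds
between boxes from (\ref{form}). By the Poincar\'e inequality, the second
eigenvalue of each such box is at least $R^{-2-o(1)}$. It exceeds $\lambda$ for a
suitable $R=\lambda^{-1/2+o(1)}$. Each such box then contributes at most one
eigenvalue in $[0,\lambda]$, and every other box at most $(2R)^d$. Hence
$\E Q_I(0,0)\le CR^{-d}=\lambda^{d/2-o(1)}$.

For the lower bound, take $\chi_i=\max(0,1-|i|/R)$ and $f=\psi\chi$. Seeds give
$\E\psi_i^2\ge1/C$, so $\E\|f\|^2\ge R^d/C$. By (\ref{form}), the spectral weight
of $f$ above $\lambda$ is at most $CR^{d-2}/\lambda$. For $R$ a large multiple of
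$\lambda^{-1/2}$, the expected weight in $[0,\lambda]$ is therefore at least
$R^d/C$.

When $s\ne0$, the kernel of $X_G$ is spanned by $\psi$. It carries the weight
$\langle\psi,f\rangle^2/\|\psi\|^2\le\|f\|^2$. This tends to zero in mean as
$N\to\infty$, because $\|\psi\|\to\infty$ in probability. The weight in
$I=(0,\lambda]$ is at most $C\sum_{|x|\le R}\sum_yQ_I(x,y)$. Translation
invariance now gives $\liminf_N\sum_y\E Q_I(0,y)\ge1/C$.

If $X_G$ were localized in some $(0,\lambda]$, the analog of (\ref{mean}) would
make this sum tend to zero with $\lambda$. This is a contradiction.
\hfill$\square$

\end{document}
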